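\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathsf{m}}

\title{\boldmath BMN Spread Complexity at Large $N$ and All Times, Across the Hagedorn Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine the large $N$ spread complexity $C(t)$ of the charged thermofield double state of the large-mass BMN model at all times, keeping the full bosonic matrices and the Gauss law. The main tool is a general theorem: $C(t)$ is the number of charges at which a Coulomb gas, confined by the microcanonical free energy, reaches density $t/\pi$ at the thermal energy. Below the Hagedorn temperature $T_H$ the complexity is of order $N^0$, and we find its exact divergence at $T_H$. Above $T_H$ it is of order $N^2$, and $C/N^2$ jumps at the transition. For the black D0-brane partition function we solve the gas explicitly. The complexity crosses over from $\frac{14}{5}\bar ETt^2$ to $\bar ETt^2$, where $\bar E$ is the thermal energy. We also prove that $C(t)$ grows at most quadratically at every $N$ and every coupling, which excludes the exponential growth recently proposed for this model. The longer proofs are given in four appendices.}

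\begin{document}
\maketitle

\section{Introduction and General Idea}

Spread complexity \cite{BCMW} measures how far a state travels along its Krylov chain \cite{Parker}. For a thermofield double it is fixed by the partition function, so it should register thermal phase transitions. The purpose of this article is to compute it across the transition of the BMN matrix model \cite{BMN}, at temperature $T=\beta^{-1}$ and chemical potential $\nu$.

This problem was taken up by Roychowdhury \cite{R1}, who reduced the model at large mass $\mu$ to one complex oscillator. He proposed $C\sim\mu^2t^2$ at low temperature and early times. At higher temperatures he proposed Lanczos coefficients $b_n\sim\pi n/\beta+\gamma\sqrt n$ and a growth $C\sim e^{\pi t/\beta}$. The sequel \cite{R2} obtains early-time expansions in charge sectors, with a Gaussian ansatz for the hot phase. The complex oscillator was studied earlier in \cite{CDL}, where the complexity at $\nu\neq0$ was not obtained in closed form. For black holes, short-time series and their Pad\'e continuation give evidence for quadratic late-time growth \cite{BFHRS}.

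A single complex oscillator has no phase transition. We therefore keep the $N\times N$ matrices and the Gauss law, which produce a Hagedorn transition \cite{Sundborg,AMMPV,FSS}. We also bypass the Lanczos coefficients. The state lies within the first $n$ Krylov sites when $e^{-iEt}$ is well approximated, at thermal energies, by a polynomial of degree less than $n$. Such a polynomial needs one zero in each half period $\pi/t$. The available density of zeros is that of $n$ logarithmic charges in the potential $\beta E-S(E)$, where $S$ is the entropy. This suggests the rule
\begin{equation}\label{rule}
C(t)\simeq\text{the number of charges at which the density at $\bar E$ reaches } t/\pi .
\end{equation}
Theorem \ref{thm2} proves this rule, with $C(t)\simeq N^2\tau(t)$. Its consequences for the three phases are
\begin{equation}\label{summary}
C(t)\simeq\begin{cases}
C_\infty(t)=\mathcal O(N^0),\quad C_\infty(t)\sim\dfrac{\sin^2(\omega t/2)}{\sinh^2(\delta/2)}\ \text{ as } T\uparrow T_H & \text{(gapped)},\\[8pt]
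N^2\tau(t),\quad \tau(t)\ge\sin^2(\omega t/2) & \text{(deconfined)},\\[4pt]
\frac{14}{5}\bar ETt^2\ \ (t\ll\beta),\qquad \bar ETt^2\ \ (t\gg\beta) & \text{(continuum)}.
\end{cases}
\end{equation}
Here $\omega$ is the lowest oscillator frequency, and $\delta=\omega(\beta-\beta_H)$ when $\nu=0$. The first two lines are proved for the bosonic matrices at leading order in large $\mu$. The third is proved, with the full crossover, for the black D0-brane partition function. Its use in the interacting theory rests on holography. Separately, Theorem \ref{thm1} bounds $C(t)$ by a quadratic function in the full interacting model, so the exponential growth proposed in \cite{R1} cannot occur.

Several earlier ideas lie behind \eqref{rule}. Lanczos coefficients in the thermodynamic limit were found in \cite{WB} and related to the density of states in \cite{BMW}. Equilibrium measures enter Krylov dynamics in \cite{Lunt,MZW}, and classical motion on the chain is discussed in \cite{Chak}. The constrained gas for discrete spectra comes from \cite{Rakh,DS}. It was applied to the Lanczos method in \cite{Kuij}, and a related crowding effect is used in \cite{LV}. The closest idea is the sampling argument of \cite{bands}, which counts polynomial degrees at late times for a fixed measure of bounded support. Operator Krylov complexity was proposed as an order parameter for deconfinement in \cite{AIN}. To our knowledge, the finite-time limit theorem for the complexity itself and the results \eqref{summary} are new.

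The paper is organized as follows. Section \ref{sec2} reviews the model. Section \ref{sec3} gives the quadratic bound, the large $N$ formula and the three phases. We conclude in Section \ref{sec4}. Appendix \ref{appA} collects properties of the Coulomb gas, and Appendix \ref{appB} proves the large $N$ formula. Appendix \ref{appC} treats the gauge singlets, and Appendix \ref{appD} solves the black brane gas.

\section{Matrix oscillators and spread complexity: A review}\label{sec2}

The BMN model is a $U(N)$ gauged quantum mechanics of nine Hermitian matrices and their fermionic partners. We measure energies from the ground state, so that $H\ge0$. For a conserved charge $Q$, the charged thermofield double (cTFD) is
\begin{equation}
|K_0\rangle=Z^{-1/2}\sum_je^{-\beta(E_j+\nu Q_j)/2}|j\rangle\otimes|j\rangle .
\end{equation}
The sum runs over gauge singlets, and $H$ acts on one copy. Let $\m$ be the probability distribution of the energy in this state, and let $\|\cdot\|$ be the norm of $L^2(\m)$. The return amplitude is $\mathcal R(t)=\int e^{itE}d\m$.

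The Krylov vectors are $|K_n\rangle=P_n(H)|K_0\rangle$, where the $P_n$ are the orthonormal polynomials of $\m$. With $\psi_n(t)=\langle K_n|e^{-iHt}|K_0\rangle$, the spread complexity is $C(t)=\sum_nn|\psi_n(t)|^2$. It is even in $t$. We work with the probability $\T_n=1-\sum_{k<n}|\psi_k|^2$ of having reached site $n$. By orthogonal projection,
\begin{equation}\label{tail}
\T_n(t)=\min_{\deg P<n}\|e^{-itE}-P\|^2=1-\max_{\substack{\deg P<n\\ \|P\|=1}}\Big|\int Pe^{-itE}d\m\Big|^2 .
\end{equation}
Theorem \ref{thm1} shows that $\T_n\to0$ as $n\to\infty$, so $C(t)=\sum_{n\ge1}\T_n(t)$.

\paragraph{The large mass limit.} As in \cite{R1}, we expand about the trivial vacuum at large $\mu$ and keep the bosons. They become adjoint oscillators with frequencies $r_i\omega$, where $r_i\in\{1,2\}$, and Boltzmann weights $q_i$. Put $z_k=\sum_iq_i^k$ and take $|\nu|<\omega$. We treat two cases together.
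\begin{itemize}
\item \emph{The complex matrix oscillator} has $\omega=\mu$ and $z_1=2e^{-\beta\mu}\cosh\beta\nu$. For $N=1$ it is the model of \cite{R1,CDL}.
\item \emph{The nine BMN scalars}, with $Q$ in $SO(6)$, have $\omega=\mu/6$ and $z_1=e^{-\beta\omega}(4+2\cosh\beta\nu)+3e^{-2\beta\omega}$.
\end{itemize}
In both cases an oscillator of frequency $\omega$ has weight $q_*=e^{-\beta(\omega-|\nu|)}$, and $q_i\le q_*^{r_i}$ for all $i$. The singlet partition function is \cite{Sundborg,AMMPV}
\begin{equation}\label{ZN}
Z_N=\int_{U(N)}dU\,\exp\sum_{k\ge1}\frac{z_k}{k}|\Tr U^k|^2 .
\end{equation}
The Hagedorn temperature is fixed by $z_1=1$. At $\nu=0$ it equals $\mu/\log2$ in the first case and $\mu/(6\log(3+2\sqrt3))$ in the second.

\section{Charged thermofield double and spread complexity of states}\label{sec3}

\subsection{A bound at any $N$ and any coupling}

We begin with a statement that needs no approximation of the Hamiltonian.

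\begin{theorem}\label{thm1}
Let $H\ge0$, and suppose that $F=\log\int e^{\alpha E}d\m$ is finite for some $\alpha>0$. Then
\begin{equation}\label{quad}
\T_n(t)\le e^{F}\Big(\frac{t^2}{t^2+\alpha^2}\Big)^n,\qquad
C(t)\le(1+F)\Big(\frac{t^2}{\alpha^2}+\frac12\Big),\qquad
b_1\cdots b_n\le e^{F/2}\frac{n!}{\alpha^n}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi$ be a unit vector orthogonal to $K_0,\dots,K_{n-1}$. The function $\langle\phi|e^{-sH}|K_0\rangle$ is holomorphic for $\operatorname{Re}s>-\alpha/2$. It is bounded there by $e^{F/2}$, because $H\ge0$, and it vanishes to order $n$ at $s=0$. The map $s\mapsto s/(s+\alpha)$ sends this half-plane onto the unit disc. The Schwarz lemma gives
\begin{equation}
|\langle\phi|e^{-sH}|K_0\rangle|\le e^{F/2}\,|s/(s+\alpha)|^n .
\end{equation}
Setting $s=it$ and maximizing over $\phi$ gives the first bound. Taking $\phi=K_n$ and $s\to0$ gives the third. With $L=\log(1+\alpha^2/t^2)$ we have $C\le\int_0^\infty\min(1,e^{F-Ln})\,dn=(1+F)/L$. The second bound follows from $1/\log(1+u)\le1/u+1/2$.
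\end{proof}

For the cTFD, $F$ is finite whenever the partition function converges at a slightly higher temperature with $\beta\nu$ fixed. Under this condition alone, the theorem applies to the interacting supersymmetric model. If $\nu=0$ and $Z$ is finite at all temperatures, we may let $\alpha\uparrow\beta$. An asymptotic slope of $b_n$ is then at most $1/\beta$, which excludes $\pi/\beta$.

The disagreement with \cite{R1} comes from two steps taken there. One is to set the diagonal Lanczos coefficients to zero by time reversal. This requires a symmetric spectral measure, and a measure with unbounded support on a half-line is not symmetric about any point. The other is to import the slope $\pi/\beta$ from operator growth, where the generator is unbounded in both directions.

\paragraph{The case $N=1$.} The level $E=\mu(l-1)$ has weight proportional to $e^{-\beta\mu l}\sinh(\beta|\nu|l)$, with $l\ge1$. This is the weight of the ferroelectric six-vertex model. For $0<|\nu|<\mu$ and any $\epsilon>0$, Theorem 1.1 of \cite{BL} states that its monic orthogonal polynomials have squared norms proportional to $(n!)^2q_*^n(1-q_*)^{-2n}(1+\mathcal O(e^{-n^{1-\epsilon}}))$. Taking ratios gives
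\begin{equation}
b_n=\frac{\mu\,n}{2\sinh\big(\beta(\mu-|\nu|)/2\big)}\Big(1+\mathcal O(e^{-n^{1-\epsilon}})\Big).
\end{equation}
There is no $\sqrt n$ term. Moreover $C(t)$ has period $2\pi/\mu$, so by \eqref{quad} it is bounded at every temperature.

\subsection{The large $N$ formula}

Consider a sequence of energy distributions $\m_M$ on $[0,\infty)$, where $M=N^2\to\infty$, and write $x=E/M$. In the \emph{lattice case} the energies are multiples of $\omega>0$, and we put $\Delta=\omega$. In the \emph{dense case} we put $\omega=0$ and $\Delta=M^{-2}$. We make two hypotheses.
\begin{itemize}
\item[(A)] There is a continuous function $I\ge0$ on $[0,\infty)$, whose only zero is a point $\bar e>0$, such that
\begin{equation}
\m_M\big([Mx,Mx+\Delta)\big)=e^{-MI(x)+o(M)}
\end{equation}
uniformly for bounded $x$. In the dense case the lower bound is required only on compact subsets of $(0,\infty)$. Also $\int e^{\alpha E}d\m_M\le e^{KM}$ for some $\alpha,K>0$.
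\item[(B)] For each $\epsilon>0$ there is $c>0$ such that $|\mathcal R(u)|\le e^{-cM}$ for large $M$ and $\epsilon\le u\le2\pi/\omega-\epsilon$. In the dense case the range is $\epsilon\le u\le1/\epsilon$.
\end{itemize}
Up to a constant, $MI$ is $\beta E-S(E)$, where $S$ counts states with weight $e^{-\beta\nu Q}$. The thermal energy is $\bar E\simeq M\bar e$. Hypothesis (B) excludes revivals before the first period.

For $\tau>0$, let $\rho_\tau$ be the measure on $[0,\infty)$ that minimizes
\begin{equation}\label{gas}
\int I\,d\rho-\iint\log|x-x'|\,d\rho(x)\,d\rho(x'),\qquad \int d\rho=\tau,\qquad 0\le\frac{d\rho}{dx}\le\frac1\omega .
\end{equation}
There is no upper constraint in the dense case. We write $\rho_\tau(\bar e)$ for the density at $\bar e$. Equation \eqref{dens} defines it without assuming continuity.

\begin{theorem}\label{thm2}
Assume (A) and (B). For $0<t\le\pi/\omega$, or any $t>0$ in the dense case, put
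\begin{equation}\label{tau}
\tau(t)=\sup\{\tau>0:\ \pi\rho_\tau(\bar e)<t\},
\end{equation}
with $\sup\emptyset=0$. Then
\begin{equation}
\lim_{M\to\infty}\frac{C(t)}{M}=\tau(t).
\end{equation}
Moreover, for each $\epsilon>0$, the Krylov sites with $|n/M-\tau(t)|>\epsilon$ carry a probability that is exponentially small in $M$.
\end{theorem}

The proof is in Appendix \ref{appB}. In the lattice case, evenness and periodicity extend the result to all times. No convexity or smoothness of $I$ is assumed, and the support of $\rho_\tau$ may have several components.

As a check, take $I=(x-\bar e)^2/2\sigma^2$ with $t$ small enough that neither constraint is felt. The gas is a semicircle with $\pi\rho_\tau(\bar e)=\sqrt\tau/\sigma$. This gives $C=M\sigma^2t^2$, the known answer for a Gaussian measure \cite{BCMW}.

\subsection{Spread complexity across phases}

We now apply these results to the matrix oscillators \eqref{ZN}. The proofs for the first two phases are in Appendix \ref{appC}.

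\subsubsection{Spread complexity in the gapped phase}

For $T<T_H$, define $\delta>0$ by $\sum_iq_ie^{r_i\delta}=1$.

\begin{theorem}\label{thm3}
For $T<T_H$, the complexity is bounded uniformly in $N$ and $t$. It converges as $N\to\infty$ to a finite function $C_\infty(t)$. As $T\uparrow T_H$ at fixed $\nu$ and fixed $t\notin(2\pi/\omega)\mathbb Z$,
\begin{equation}\label{crit}
C_\infty(t)=\frac{\sin^2(\omega t/2)}{\sinh^2(\delta/2)}\,\big(1+o(1)\big).
\end{equation}
\end{theorem}

The complexity thus diverges as $(T_H-T)^{-2}$. Near the transition the whole tower of singlets acts as one oscillator of frequency $\omega$, with Boltzmann factor $e^{-\delta}$.

\subsubsection{Spread complexity in the deconfined phase}

Set $\omega=1$ in the following definitions. Let $h$ be a probability measure on the circle, the eigenvalue distribution of $U$, with Fourier coefficients $h_k$. Put $\sigma_0=-\log q_*$ and
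\begin{align}
\mathcal S[h]&=\sum_{k\ge1}\frac{z_k-1}{k}|h_k|^2, & f&=\max_h\mathcal S[h],\\
\Lambda_h(\sigma)&=\sum_{k\ge1}\sum_i\frac{q_i^k|h_k|^2}{k}\big(e^{kr_i\sigma}-1\big), & I_h(x)&=\sup_{\sigma<\sigma_0}\big[\sigma x-\Lambda_h(\sigma)\big].
\end{align}
The potential of the Coulomb gas is
\begin{equation}\label{Ising}
I(x)=\min_h\big\{f-\mathcal S[h]+I_h(x)\big\}.
\end{equation}
We call $T>T_H$ \emph{regular} if all maximizers of $\mathcal S$ have the same energy $\bar e=\Lambda_h'(0)$. This means that $T$ is not a point of a further first-order transition.

\begin{theorem}\label{thm4}
Every temperature in $T_H<T<2T_H$ is regular. At fixed $\beta\nu$, so are all but at most countably many temperatures in the deconfined phase. At each regular temperature, (A) and (B) hold with the potential \eqref{Ising}. Hence $C(t)/N^2\to\tau(t)$ at all times. With units restored,
\begin{equation}\label{jump}
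\tau(t)\ \ge\ \frac{4\bar e}{\omega}\sin^2\frac{\omega t}{2}\ \ge\ \sin^2\frac{\omega t}{2}.
\end{equation}
\end{theorem}

The last bound does not depend on the temperature. So at every time other than a revival, $\lim C/N^2$ vanishes below $T_H$ and stays away from zero as $T\downarrow T_H$. The spread complexity is a discontinuous order parameter for deconfinement.

\subsubsection{Spread complexity in the continuum phase}

At strong coupling, with $\nu=0$ and $\mu\ll T\ll(g^2N)^{1/3}$, the model is dual to the black D0-brane \cite{IMSY,CGPS}. The saddle point partition function has the form
\begin{equation}\label{Zbh}
\log Z=Mc\,\beta^{-p},\qquad p=\tfrac95 .
\end{equation}
We keep $p>0$ general, since $p=d-1$ describes planar AdS$_{d+1}$ black holes. The entropy is proportional to $E^{\gamma}$, where from now on $\gamma=p/(1+p)$.

For an interval $[\xi_-,\xi_+]$, define the average
\begin{equation}
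\langle\varphi\rangle=\frac1\pi\int_{\xi_-}^{\xi_+}\frac{\varphi(\xi)\,d\xi}{\sqrt{(\xi-\xi_-)(\xi_+-\xi)}} .
\end{equation}
Given $\xi_+>1$, let $\xi_-\in(0,1)$ be the solution of $\langle\xi^{\gamma-1}\rangle=1$. If there is none, put $\xi_-=0$.

\begin{theorem}\label{thm5}
The energy distribution defined by \eqref{Zbh} satisfies (A) and (B) in the dense case. To leading order in $M$, its complexity is given at all times by the curve
\begin{equation}\label{curve}
C=\frac{\beta\bar E}{2}\big\langle\xi-\xi^\gamma\big\rangle,\qquad
t=\frac\beta2\sqrt{(1-\xi_-)(\xi_+-1)}\,\Big\langle\frac{\xi-\xi^\gamma}{\xi-1}\Big\rangle,\qquad 1<\xi_+<\infty .
\end{equation}
In particular,
\begin{equation}\label{limits}
C(t)=\begin{cases}(1+p)\,\bar ETt^2\Big[1-\dfrac{p(p+2)}{12}\dfrac{t^2}{\beta^2}+\cdots\Big] & (t\ll\beta),\\[8pt] \bar ETt^2\,[1+o(1)] & (t\gg\beta).\end{cases}
\end{equation}
\end{theorem}

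The proof is in Appendix \ref{appD}. The first line of \eqref{limits} can be checked independently. In terms of the energy cumulants $\kappa_j$, the exact short-time series \cite{CDL,BFHRS} reads
\begin{equation}
C=\kappa_2t^2+\Big(\frac{\kappa_4}{6}-\frac{\kappa_3^2}{4\kappa_2}\Big)t^4+\cdots .
\end{equation}
Inserting $\kappa_j=Mc\,p(p+1)\cdots(p+j-1)\beta^{-p-j}$ reproduces both terms.

For the partition function \eqref{Zbh}, the second line proves the quadratic growth indicated in \cite{BFHRS} and fixes its coefficient. In terms of $\bar E$ and $T$, that coefficient does not depend on $p$. For D0-branes it is $5/14$ of the early-time value, so a Gaussian model of the spectrum overestimates the late-time complexity.

For $p>1$, the gas reaches the ground state energy at a finite time. This happens at
\begin{equation}
\xi_+=\Big[\frac{\Gamma(\gamma-\frac12)}{\sqrt\pi\,\Gamma(\gamma)}\Big]^{1+p},
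\end{equation}
after which $\xi_-=0$. For $p\le1$, which includes the BTZ black hole, it never does.

\subsection{A comparison between three phases}

The three phases differ in the size of the complexity and in its recurrences. In the gapped phase the energy distribution has a limit as $N\to\infty$, and the state stays within $\mathcal O(1)$ sites of the origin. In the deconfined phase the energy is of order $N^2$. The state forms a packet that is sharp on the scale $N^2$ and returns to the origin after the time $2\pi/\omega$. In the continuum phase the spectrum is dense, and the constraint in \eqref{gas} is absent. The packet then moves outward quadratically, which is the fastest growth that Theorem \ref{thm1} allows.

\section{Summary and conclusions}\label{sec4}

We have reduced the large $N$ spread complexity of the cTFD to the electrostatic problem \eqref{gas}. For the bosonic BMN matrices at large mass, this gives the complexity at all times and shows a jump from order $N^0$ to order $N^2$ at $T_H$. For black branes it gives the explicit curve \eqref{curve}. The growth is never faster than quadratic, whatever the coupling.

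\subsection*{Future directions}
\begin{enumerate}
\item \textbf{Fermions.} Theorems \ref{thm1} and \ref{thm2} do not depend on statistics. Our proof of Theorem \ref{thm4} uses a positivity property of bosons, and we have not extended it to the supersymmetric model.
\item \textbf{Strong coupling.} Equation \eqref{curve} describes the interacting theory if its spectrum obeys (A) and (B) with the black brane entropy. We have not proved this. At $t\gg\beta$ the entropy is needed up to energies of about $4\bar Et^2/\beta^2$, so corrections to \eqref{Zbh} eventually matter.
\item \textbf{Finite $N$.} We take $N\to\infty$ at fixed $t$ and $T$. The window that joins \eqref{crit} to \eqref{jump}, and the saturation at times growing with $N$, remain open.
\end{enumerate}

\appendix

\section{Properties of the Coulomb gas}\label{appA}

In Appendices \ref{appA}--\ref{appC} we set $\omega=1$ in the lattice case. Hypothesis (A) gives $I(x)\ge\alpha x-K$. We use the following standard facts about such continuous potentials; see \cite{ST} for the dense case and \cite{Rakh,DS} for the lattice case. The minimizer $\rho=\rho_\tau$ exists, is unique and has compact support. For a suitable constant $\ell$, the function
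\begin{equation}
g(z)=\int\log|z-x|\,d\rho(x)+\ell
\end{equation}
is continuous on $\mathbb C$ and satisfies
\begin{equation}\label{EL}
g\ge I/2\ \text{ on }\supp\rho,\qquad g\le I/2\ \text{ on }\supp(dx-d\rho).
\end{equation}
In the dense case the second inequality holds on all of $[0,\infty)$. These conditions characterize $\rho$.

Off $\supp\rho$, the function $g$ is harmonic, and it tends to $+\infty$ at infinity. Its minimum is therefore attained only on $\supp\rho$. By \eqref{EL}, $g\ge0$ everywhere, and $g$ can vanish only at $\bar e$. We define
\begin{equation}\label{dens}
\pi\rho_\tau(\bar e)=\lim_{y\downarrow0}\frac{g(\bar e+iy)-g(\bar e)}{y},\qquad
\theta(\tau)=\frac1\pi\int_{\mathbb R}\frac{g(\bar e+s)}{s^2}\,ds\in(0,\infty].
\end{equation}
The first quotient is $\pi$ times the average of $\rho$ against the unit-mass kernel $(2\pi y)^{-1}\log(1+y^2/(x-\bar e)^2)$. It therefore gives the usual density at a point of continuity.

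Since $g$ grows logarithmically, it is the Poisson integral of its boundary values:
\begin{equation}\label{poisson}
\frac{g(\bar e+x+iy)}{y}=\int\frac{s^2}{(s-x)^2+y^2}\,\frac{g(\bar e+s)}{\pi s^2}\,ds,\qquad y>0 .
\end{equation}
If $g(\bar e)=0$, monotone convergence gives $\pi\rho_\tau(\bar e)=\theta$. If $g(\bar e)>0$, then $\theta=\infty$, and \eqref{EL} shows that we are in the lattice case with density $1$ near $\bar e$. In both situations, for $t$ as in Theorem \ref{thm2}, the condition $\pi\rho_\tau(\bar e)<t$ is equivalent to $\theta(\tau)<t$.

\begin{lemma}\label{comp}
Let $\tilde I\ge I$ be two potentials with the same zero $\bar e$, and let $\tilde\tau>\tau$. Then $\tilde\theta(\tilde\tau)\ge\theta(\tau)$, and the inequality is strict if $\theta(\tau)<\infty$.
\end{lemma}

\begin{proof}
The difference $\tilde g-g$ is continuous and tends to $+\infty$. Wherever $\tilde\rho$ exceeds $\rho$, \eqref{EL} gives $\tilde g\ge\tilde I/2\ge I/2\ge g$. So $\tilde g-g$ is superharmonic on the bounded open set where it is negative. By the minimum principle, this set is empty. Now use \eqref{dens} and the fact that $\tilde g>g$ far from the origin.
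\end{proof}

With $\tilde I=I$, the lemma shows that $\theta(\tau)<t$ for $\tau<\tau(t)$, and $\theta(\tau)>t$ for $\tau>\tau(t)$. For general $\tilde I\ge I$, it shows that $\tau(t)\ge\tilde\tau(t)$.

\begin{lemma}\label{local}
As $z\to\bar e$ in the upper half-plane, $\liminf g(z)/\operatorname{Im}z\ge\theta$. If $\theta<\infty$ and $\epsilon>0$, then for all sufficiently small $y>0$ and all real $x$,
\begin{equation}\label{julia}
g(\bar e+x\pm iy)\le(\theta+\epsilon)y+\epsilon x^2/y .
\end{equation}
\end{lemma}

\begin{proof}
The first factor of the integrand in \eqref{poisson} tends to $1$ as $(x,y)\to0$, for each $s\ne0$. Fatou's lemma gives the first claim. By Cauchy--Schwarz, the same factor is at most $1+x^2/y^2$. Put $B=\max(1,2\theta/\epsilon)$. For $|x|\le By$, dominated convergence gives \eqref{julia}. For $|x|>By$, we use that $g$ increases with $|\operatorname{Im}z|$:
\[
g(\bar e+x+iy)\le g(\bar e+x+i|x|)\le2\theta|x|\le\epsilon x^2/y .\qedhere
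\]
\end{proof}

\section{Proof of the large $N$ formula}\label{appB}

Fix $\tau>0$ and put $n=\lfloor\tau M\rfloor$. Polynomials are now written in the variable $x=E/M$. Choose $L$ with $\supp\rho\cup\{\bar e\}\subset[0,L-1]$. By (A), the complement of any neighbourhood of $\bar e$ has exponentially small probability.

\subsection{Discretizing the gas}

Put $\Phi(x)=M\rho([0,x])$. In the dense case, choose nodes $x_1,\dots,x_n$ in $\supp\rho$ with $\Phi(x_j)=j$. In the lattice case, take as nodes the points $E/M$, with $E$ an integer, such that
\[
\lfloor\Phi((E+1)/M)\rfloor>\lfloor\Phi(E/M)\rfloor .
\]
There are exactly $n$ of them, because the density is at most $1$. Each lies within $1/M$ of $\supp\rho$. If the density equals $1$ throughout $[E/M,(E+1)/M]$, then $E/M$ is a node. In both cases the counting function of the nodes differs from $\Phi$ by at most $2$.

\begin{lemma}\label{nodes}
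Let $W(z)=e^{M\ell}\prod_j(z-x_j)$.
\begin{enumerate}
\item[(i)] $|W|=e^{Mg+o(M)}$ uniformly on compact sets disjoint from $\supp\rho$.
\item[(ii)] $\|W\|\le e^{o(M)}$.
\item[(iii)] If $\deg P<n$, then $|P(z)|\le\|P\|\,e^{Mg(z)+o(M)}$, uniformly in $P$ and in $z\in\mathbb C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\log_\eta u=\log\max(|u|,\eta)$. For fixed $\eta>0$ and bounded $z$, integration by parts gives
\begin{equation}\label{disc}
\sum_j\log_\eta(z-x_j)=M\int\log_\eta(z-x)\,d\rho(x)+\mathcal O(1).
\end{equation}
This proves (i). As $\eta\downarrow0$, the integral decreases to $g-\ell$, locally uniformly by Dini's theorem. Hence
\begin{equation}\label{Wup}
|W(z)|\le e^{Mg(z)+o(M)},\qquad |W(z)/(z-x_j)|\le e^{Mg(z)+o(M)}
\end{equation}
for bounded $z$. Since $n\le\tau M$, the maximum principle extends these bounds to $\mathbb C$.

For (ii), consider first bounded $x$. In the dense case $g\le I/2$. In the lattice case, each lattice point is either a zero of $W$ or within $1/M$ of a point where $g\le I/2$. By (A) and \eqref{Wup}, each of the polynomially many windows contributes at most $e^{o(M)}$ to $\|W\|^2$. For $x$ beyond a large constant, $|W|^2\le e^{M(\alpha x-K)}$, and this region contributes at most $1$.

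For (iii), take first the lattice case. The nodes are $1/M$ apart, so replacing $\log_\eta$ by $\log$ in $\sum_{k\ne j}\log_\eta(x_j-x_k)$ loses at most $2\sum_{1\le k\le\eta M}\log(\eta M/k)\le2\eta M$. With \eqref{disc} and \eqref{EL}, this gives $|W'(x_j)|\ge e^{MI(x_j)/2-o(M)}$. By (A), $|P(x_j)|\le\|P\|e^{MI(x_j)/2+o(M)}$. Inserting these bounds and \eqref{Wup} into Lagrange's formula
\[
P(z)=\sum_j\frac{P(x_j)\,W(z)}{W'(x_j)(z-x_j)}
\]
proves (iii).

In the dense case, let $J\subset(0,L]$ be a fixed closed interval. Markov's inequality gives $\max_J|P'|\le2n^2\max_J|P|/|J|$. So $|P|\ge\frac12\max_J|P|$ on a subinterval of length $|J|/4n^2$. For large $M$ this contains a window of length $\Delta/M=M^{-3}$. Hence $\max_J|P|\le\|P\|\exp(\frac M2\max_JI+o(M))$. Near the origin, Chebyshev's growth estimate gives $\max_{[0,\eta^2]}|P|\le e^{\mathcal O(n\sqrt\eta)}\max_{[\eta^2,\eta]}|P|$. Taking short intervals and small $\eta$, we obtain $|P|\le\|P\|e^{MI/2+o(M)}$ on $[0,L]$. By \eqref{EL}, (iii) holds on $\supp\rho$, and the maximum principle extends it to $\mathbb C$.
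\end{proof}

\subsection{The state has not passed $M\tau(t)$}

Let $\tau>\tau(t)$, so that $\theta>t$. Let $\Gamma_1$ and $\Gamma_2$ be the rectangles with corners $-1\pm i\eta$ and $L+k\pm i\eta$, for $k=1,2$. By Lemma \ref{local}, $g(z)>t\operatorname{Im}z$ near $\bar e$ in the upper half-plane. Away from $\bar e$, the function $g$ has a positive lower bound. For small fixed $\eta$ we therefore have $g(z)-t\operatorname{Im}z\ge c>0$ on both rectangles.

Let $P$, of degree less than $n$, interpolate $e^{-itMx}$ at the nodes. For $x$ not on $\Gamma_k$, the residue theorem gives
\begin{equation}
e^{-itMx}\,\mathbf 1_{\{x\text{ inside }\Gamma_k\}}-P(x)=\frac{W(x)}{2\pi i}\oint_{\Gamma_k}\frac{e^{-itMz}\,dz}{W(z)(z-x)} .
\end{equation}
Each $x\ge0$ is at distance at least $\min(\eta,\frac12)$ from one of the two rectangles. Using that one and Lemma \ref{nodes}(i), we find for large $M$
\begin{equation}
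|e^{-itMx}-P(x)|\le\mathbf 1_{\{x>L\}}+e^{-cM/2}|W(x)| .
\end{equation}
By Lemma \ref{nodes}(ii) and \eqref{tail}, $\T_n(t)$ is exponentially small.

\subsection{The state has reached $M\tau(t)$}

Let $\tau<\tau(t)$, so that $\theta<t$, and put $\epsilon=(t-\theta)/12$. For $|u|\le t-2\epsilon$ we have $2\epsilon\le t-u\le2t-2\epsilon$. In the lattice case $t\le\pi$, so in both cases (B) gives $|\mathcal R(u-t)|\le e^{-cM}$ for these $u$. Fix $y<c/2t$ so small that \eqref{julia} holds. With $\kappa=4\epsilon/y$, define the entire function
\begin{equation}
\chi(z)=\sqrt{\frac{\kappa M}{\pi}}\int_{-y}^{y}e^{-\kappa M(z-\bar e-s)^2}ds .
\end{equation}
On the real axis $0\le\chi\le1$, and $1-\chi$ is exponentially small within $y/2$ of $\bar e$. Thus $\|1-\chi\|$ is exponentially small.

Let $\deg P<n$ and $\|P\|=1$. From $(x-s)^2\ge x^2/2-y^2$ we get
\[
|\chi(\bar e+x\pm iy)|\le\mathcal O(\sqrt M)\,e^{M(8\epsilon y-2\epsilon x^2/y)} .
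\]
Together with Lemma \ref{nodes}(iii) and \eqref{julia}, this gives
\begin{equation}
|(P\chi)(\bar e+x\pm iy)|\le\exp\big(M[(\theta+9\epsilon)y-\epsilon x^2/y+o(1)]\big).
\end{equation}
Write $(P\chi)(x)=\int A(u)e^{iuMx}du$. Shifting the contour in the Fourier integral for $A$ to $\operatorname{Im}x=\mp y$ yields
\begin{equation}
|A(u)|\le\exp\big(M[(t-3\epsilon-|u|)y+o(1)]\big),
\end{equation}
uniformly in $u$ and $P$. By Cauchy--Schwarz,
\begin{equation}
\Big|\int Pe^{-itE}d\m_M\Big|\le\|1-\chi\|+\int|A(u)|\,|\mathcal R(u-t)|\,du .
\end{equation}
The region $|u|>t-2\epsilon$ contributes at most $e^{-M\epsilon y+o(M)}$. The remaining region contributes at most $e^{M(ty-c)+o(M)}$. Both are exponentially small, so by \eqref{tail} the same is true of $1-\T_n(t)$.

These two steps prove the concentration statement. Theorem \ref{thm1}, with $F\le KM$, shows that $\T_n$ decays geometrically beyond a constant multiple of $M$. Hence $\tau(t)$ is finite, and $C/M=M^{-1}\sum_n\T_n\to\tau(t)$. \qed

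\section{The singlet sector}\label{appC}

Let $w(E)$ be the probability of the level $E=0,1,2,\dots$.

\subsection{Below the transition: proof of Theorem \ref{thm3}}

Products of traces span the singlets, and those with at most $N$ oscillators are linearly independent. The weighted number of singlets at level $E$ is therefore at most the coefficient of $\zeta^E$ in the multi-trace sum \cite{Sundborg,AMMPV}
\begin{equation}
Z_\infty(\zeta)=\prod_{k\ge1}\Big(1-\sum_iq_i^k\zeta^{kr_i}\Big)^{-1},
\end{equation}
with equality for $E\le N$. This series converges for $|\zeta|<e^\delta$. Since $Z_N\ge1$, Theorem \ref{thm1} applies with any $\alpha<\delta$ and $F\le\log Z_\infty(e^\alpha)$. By periodicity we may take $|t|\le\pi$, and the uniform bound follows.

The moments and the integrals $\int E^ke^{-itE}d\m$ converge as $N\to\infty$, so each $\T_n$ converges. Dominated convergence, using \eqref{quad}, gives $C\to C_\infty$.

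Now let $T\uparrow T_H$. Because some $r_i$ equals $1$, the only singularity of $Z_\infty$ in $|\zeta|\le e^\delta$ is a simple pole at $e^\delta$. The other singularities stay a fixed distance outside this disc. All Taylor coefficients are positive. Thus at $N=\infty$, with $q=e^{-\delta}$,
\begin{equation}\label{geo}
w(E)=(1-q)q^E\phi(E),\qquad B^{-1}\le\phi\le B,\qquad|\phi(E)-1|\le B(\delta+e^{-cE}),
\end{equation}
where $B$ and $c$ do not depend on $\delta$.

For $\phi=1$ the problem is that of a single oscillator \cite{BCMW}. There $C_0=\sin^2(t/2)/\sinh^2(\delta/2)$ and $\T_n=\kappa^n$, with $\kappa=C_0/(1+C_0)$. The orthonormal polynomials are the Meixner polynomials
\[
P_k(E)=\pm q^{k/2}\sum_j\binom kj\binom Ej(1-q^{-1})^j,\qquad |P_k(E)|\le q^{k/2}\big(1+k(e^\delta-1)\big)^E .
\]
Let $\varphi_n=\sum_{k\ge n}\psi_kP_k$ be the remainder of $e^{-itE}$ in this basis, and let $\mathbb E_0$ denote the geometric average. Then $e^{-itE}-\varphi_n$ is a polynomial of degree less than $n$. Also $\varphi_n/\phi$ is orthogonal to all such polynomials for the weight $w$. For that weight we conclude
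\begin{equation}
\frac{\kappa^{2n}}{\mathbb E_0[\,|\varphi_n|^2/\phi\,]}\le\T_n\le\mathbb E_0[\,\phi\,|\varphi_n|^2\,],\qquad\mathbb E_0|\varphi_n|^2=\kappa^n .
\end{equation}

Take $n=\lceil u/\delta^2\rceil$ with $u>0$ fixed. Then $\kappa^n$ has a positive limit, while the bound on $P_k$ shows that $\varphi_n(E)\to0$ for each fixed $E$. By \eqref{geo}, $\T_n/\kappa^n\to1$. Since $\T_n\le B\kappa^n$ for all $n$, dominated convergence in $u$ gives $C_\infty/C_0\to1$. \qed

\subsection{Above the transition: proof of Theorem \ref{thm4}}

For Haar-distributed $U$, the eigenvalue distribution $h$ obeys a large deviation principle with speed $M=N^2$ and rate $\sum_k|h_k|^2/k$ \cite{HP}. By Varadhan's lemma \cite{DZ}, $M^{-1}\log Z_N\to f$. Under the normalized integrand of \eqref{ZN}, whose average we write as $\mathbb E_U$, the rate becomes $f-\mathcal S[h]$. The trial density $(1+\cos\vartheta)/2\pi$ shows that
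\begin{equation}\label{fpos}
f\ge(z_1-1)/4>0 .
\end{equation}

Replacing $q_i$ by $q_ie^{r_i\sigma}$ in \eqref{ZN} gives
\begin{equation}\label{mix}
\sum_Ew(E)e^{\sigma E}=\mathbb E_U\,e^{M\Lambda_h(\sigma)},\qquad\operatorname{Re}\sigma<\sigma_0 .
\end{equation}
The coefficients in $\Lambda_h$ are nonnegative. So $w$ is a mixture of compound Poisson laws, one for each $U$. Since $|h_k|\le1$, \eqref{mix} also gives the exponential moment bound in (A).

Multiplication by the trace of the creation operator of weight $q_*$ is injective on singlets. Hence
\begin{equation}\label{mono}
w(E+1)\ge e^{-\sigma_0}w(E).
\end{equation}

\paragraph{Continuity of $I$.} Each $I_h$ is convex, with $I_h(0)=\sum_kz_k|h_k|^2/k\le B:=\sum_kz_k/k$. For $0<\eta<1$, convexity and the choice $\sigma=\log\eta$ give
\[
\eta\log\eta-B\eta\le I_h(\eta)-I_h(0)\le I_h(x+\eta)-I_h(x)\le\sigma_0\eta .
\]
The family $I_h$ is thus equicontinuous, and $I$ is continuous. The minimum in \eqref{Ising} is attained, by lower semicontinuity in $h$.

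\paragraph{Hypothesis (A).} It suffices to show that $M^{-1}\log w(E)\to-I(x_0)$ whenever $E/M\to x_0$. Chernoff's inequality gives $w(E)\le\mathbb E_Ue^{-MI_h(E/M)}$. Varadhan's upper bound and equicontinuity then give $\limsup M^{-1}\log w(E)\le-I(x_0)$.

If $x_0=0$, the lower bound follows from $w(0)=1/Z_N$, $I(0)=f$ and \eqref{mono}. Otherwise fix $0<x<x_0$ and $\epsilon>0$, and let $h$ attain the minimum in \eqref{Ising} at $x$. We can choose $\sigma<\sigma_0$ so that $x'=\Lambda_h'(\sigma)$ satisfies
\[
x'\le x,\qquad I_h(x')+\sigma_0(x-x')\le I_h(x)+\epsilon .
\]
Indeed, if $x$ lies in the range of $\Lambda_h'$, take $x'=x$. If not, then $x$ exceeds that range, and the left side of the second inequality is at most $I_h(x)+(\sigma_0-\sigma)x$. We then take $\sigma$ close to $\sigma_0$.

Fix $0<\eta<x_0-x$. For eigenvalue distributions close enough to $h$, the compound Poisson law tilted by $e^{\sigma E}$ has mean within $M\eta/2$ of $Mx'$, and variance $\mathcal O(M)$. By Chebyshev's inequality, the untilted law gives the interval $|E/M-x'|\le\eta$ a probability of at least $e^{-M[I_h(x')+\mathcal O(\eta)]}$. These distributions have total weight at least $e^{-M(f-\mathcal S[h])-o(M)}$. Some level in the interval carries a fraction $1/\mathcal O(M)$ of the resulting probability. We move up from that level using \eqref{mono}, and find
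\[
\liminf M^{-1}\log w(E)\ge-I(x)-\epsilon-\sigma_0(x_0-x)-\mathcal O(\eta).
\]
Now let $\eta\to0$, then $\epsilon\to0$, then $x\uparrow x_0$.

By \eqref{Ising}, the zeros of $I$ are exactly the energies $\Lambda_h'(0)$ of the maximizers of $\mathcal S$. At a regular temperature there is one zero. It is positive, because $I(0)=f>0$.

\paragraph{Regular temperatures.} Each such energy is a subgradient, at $\sigma=0$, of the convex function $\max_h\{\mathcal S[h]+\Lambda_h(\sigma)\}$. Changing $\sigma$ amounts to changing $\beta$ at fixed $\beta\nu$. A convex function has at most countably many kinks, which proves the countability claim.

For $T_H<T<2T_H$ we have $z_1>1>z_2\ge z_3\ge\cdots$. Rotate two maximizers so that both have $h_1>0$. On sequences with real $h_1$, the quadratic form $\mathcal S$ has exactly one positive direction. The two maximizers lie in its forward cone and have the same value $f$. If they were different, the reverse triangle inequality would give $\mathcal S>f$ at their midpoint. So the maximizer is unique up to rotation, and $T$ is regular.

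\paragraph{Hypothesis (B).} By \eqref{mix} and Varadhan's lemma,
\[
\limsup M^{-1}\log|\mathcal R(u)|\le\max_h\{\mathcal S[h]-f+\operatorname{Re}\Lambda_h(iu)\}.
\]
This is uniform in $u$, since $\Lambda_h(iu)$ is Lipschitz in $u$ uniformly in $h$. Both $\mathcal S[h]-f$ and $\operatorname{Re}\Lambda_h(iu)$ are nonpositive. Suppose that the maximum vanishes for some $0<u<2\pi$. Since some $r_i$ equals $1$, a maximizer $h$ of $\mathcal S$ then has $h_k=0$ whenever $ku\notin2\pi\mathbb Z$.

If $u/2\pi$ is irrational, this forces $f=0$, against \eqref{fpos}. Otherwise $h_k=0$ unless $k$ is a multiple of some $l\ge2$. The image $\tilde h$ of $h$ under $\vartheta\mapsto l\vartheta$ has $\tilde h_k=h_{lk}$. As $z_k\ge z_{lk}$, we get $\mathcal S[\tilde h]\ge l\,\mathcal S[h]>f$, again a contradiction. The maximum is therefore negative and continuous on $(0,2\pi)$, which proves (B).

\paragraph{The lower bound \eqref{jump}.} Let $h$ maximize $\mathcal S$. Bernoulli's inequality $e^{j\sigma}-1\ge j(e^\sigma-1)$ gives $\Lambda_h(\sigma)\ge\bar e(e^\sigma-1)$. Hence
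\[
I(x)\le I_h(x)\le\tilde I(x):=x\log(x/\bar e)-x+\bar e .
\]
The function $\tilde I$ is the potential of the Poisson law with mean $M\bar e$, which satisfies (A) and (B). That law describes an oscillator coherent state of amplitude $a=\sqrt{M\bar e}$. Its Krylov vectors are displaced number states, so its complexity is $|ae^{-it}-a|^2=4M\bar e\sin^2(t/2)$. Theorem \ref{thm2} and Lemma \ref{comp} now give $\tau(t)\ge4\bar e\sin^2(t/2)$.

Finally, \eqref{fpos} and $z_k\le z_1$ give
\[
\tfrac14(z_1-1)\le\mathcal S[h]\le(z_1-1)\sum_{k:\,z_k>1}|h_k|^2 .
\]
Therefore $\bar e\ge\sum_kz_k|h_k|^2\ge\frac14$. \qed

\section{The black brane gas: proof of Theorem \ref{thm5}}\label{appD}

The function \eqref{Zbh} is the Laplace transform of the positive measure
\[
\delta(E)+\sum_{k\ge1}\frac{(Mc)^kE^{kp-1}}{k!\,\Gamma(kp)} .
\]
Chernoff's inequality gives the upper bound in (A). Keeping the largest term and using Stirling's formula gives the matching lower bound. In the variable $\xi=x/\bar e$, with $\bar e=pc\beta^{-p-1}$, the result is $I'(x)=\beta(1-\xi^{\gamma-1})$. The exponential moment is finite for $\alpha<\beta$. Hypothesis (B) follows from $\log|\mathcal R(u)|\le-Mc(\beta^{-p}-|\beta-iu|^{-p})$.

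Put $v(\xi)=\xi-\xi^\gamma$ and $V(\xi)=v(\xi)/\xi$. The function $V$ is increasing. Our choice of $\xi_-$ means that $\langle V\rangle\ge0$ and $\xi_-\langle V\rangle=0$. Let $r(\xi)=\sqrt{(\xi-\xi_-)(\xi-\xi_+)}$, with $r\sim\xi$ at infinity. Averaging over $\xi'$, define
\begin{equation}
G(\xi)=\frac{\beta\,r(\xi)}{2\xi}\Big\langle\frac{v(\xi')}{\xi-\xi'}\Big\rangle .
\end{equation}
If $\xi_->0$, the condition $\langle V\rangle=0$ removes the pole at $\xi=0$. If $\xi_-=0$, the singularity there is integrable. So $G$ is the Cauchy transform $\int d\rho(x')/(\bar e\xi-x')$ of its jump across the cut. Its behaviour at infinity gives the mass $\tau=\frac12\beta\bar e\langle v\rangle$.

Since $\langle(\xi-\xi')^{-1}\rangle=1/r(\xi)$, we have for $\xi>0$
\begin{equation}
G=\frac{I'}{2}-\frac{\beta\,r(\xi)}{2\xi}D(\xi),\qquad
D(\xi)=\Big\langle\frac{v(\xi)-v(\xi')}{\xi-\xi'}\Big\rangle=\xi\Big\langle\frac{V(\xi)-V(\xi')}{\xi-\xi'}\Big\rangle+\langle V\rangle>0 .
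\end{equation}
On the cut, $g'=\operatorname{Re}G=I'/2$, and the density $\beta|r|D/2\pi\xi$ is positive. The derivative of $g-I/2$ is negative to the right of the cut and positive to its left. Thus \eqref{EL} holds, and $\rho=\rho_\tau$. Evaluating the density at $\xi=1$, where $v=0$, gives \eqref{curve}. As $\xi_+$ runs from $1$ to $\infty$, both $\tau$ and $t$ run continuously from $0$ to $\infty$.

For early times, write $\xi_\pm=\xi_0(1\pm u)$ and $\epsilon=1-\gamma=1/(1+p)$. The condition $\langle V\rangle=0$ gives $\xi_0=1+(1+\epsilon)u^2/4+\cdots$, and \eqref{curve} becomes
\begin{align}
C&=\frac{\beta\bar E\,\epsilon u^2}{4}\Big[1+\frac{(1+\epsilon)(4-\epsilon)}{8}u^2+\cdots\Big],\\
t^2&=\frac{\beta^2\epsilon^2u^2}{4}\Big[1+\frac{(1+\epsilon)(25-7\epsilon)}{48}u^2+\cdots\Big].
\end{align}
Eliminating $u$ gives the first line of \eqref{limits}.

As $\xi_+\to\infty$, we have $\xi_-\to0$ and $\langle v\rangle\sim\xi_+/2$. Also $D(1)=1-\langle(\xi^\gamma-1)/(\xi-1)\rangle\to1$, by bounded convergence. Hence $C\sim\beta\bar E\xi_+/4$ and $t\sim\beta\sqrt{\xi_+}/2$, which gives the second line.

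Finally, for $\xi_-=0$ we have $\langle\xi^{\gamma-1}\rangle=\xi_+^{\gamma-1}\Gamma(\gamma-\frac12)/(\sqrt\pi\,\Gamma(\gamma))$ if $\gamma>\frac12$, and the average diverges otherwise. This locates the point at which the gas reaches $E=0$. \qed

\end{document}
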